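\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\kc}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\boh}{{\bar 0}}
\newcommand{\bon}{{\bar 1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
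\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Co}{Co}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\claim}[2]{\smallskip\noindent\underline{\textbf{Claim #1:}} \textit{#2}\smallskip}

\begin{document}

\title[Harish-Chandra modules for equivariant map superalgebras]{Harish-Chandra modules for arbitrary equivariant map superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple modules with finite weight multiplicities over $(\g\otimes A)^\Gamma$, where $\g$ is any finite-dimensional Lie superalgebra, $A$ is any supercommutative superalgebra and $\Gamma$ is any finite group. Each such module is built from functions on a torus, a Fock space, a module over a Weyl--Clifford algebra, and a projective module over a subalgebra of the target of an evaluation map. The parametrization is bijective and gives the weight multiplicities. The method applies to every Lie superalgebra with finitely many roots. We also prove that all cuspidal $\g\otimes A$-modules are evaluation modules whenever $\g$ is simple.
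\end{abstract}

\subjclass[2020]{17B10, 17B65}
\keywords{map superalgebras, weight modules, Harish-Chandra modules}
\maketitle
\tableofcontents

\section*{Introduction}

A weight module with finite-dimensional weight spaces is called a \emph{Harish-Chandra module}. Over a reductive Lie algebra, the simple ones were determined in two steps: Fernando \cite{Fer90} showed that they are parabolically induced from cuspidal modules, and Mathieu \cite{Mat00} found the cuspidal modules. Dimitrov, Mathieu and Penkov \cite{DMP00} extended the first step to finite-dimensional Lie superalgebras.

We study this problem for \emph{equivariant map superalgebras} $\cG=(\g\otimes A)^\Gamma$. Here $\g$ is a finite-dimensional Lie superalgebra, $A$ is a unital supercommutative superalgebra, and $\Gamma$ is a finite group acting on both by automorphisms. Weights are taken with respect to a torus $\h\subseteq\g_\boh^\Gamma$. Current, Takiff, twisted loop and multiloop superalgebras are all of this form.

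Finite-dimensional simple modules over such algebras are treated in \cite{NSS12,Sav14,CM21}, and highest weight modules over truncated currents in \cite{Wil11,CT24,CW24,CHZ26}. Harish-Chandra modules over $\g\otimes A$, for a reductive Lie algebra $\g$, are the subject of \cite{BLL15,Lau18}. The work closest to ours is that of Calixto, Futorny and Rocha \cite{CFR21}. They take $\g$ basic classical, $A$ purely even and finitely generated, and $\Gamma$ trivial. Their first main theorem says that simple Harish-Chandra modules are parabolically induced from cuspidal bounded ones, and that the latter are evaluation modules when $\g_\boh$ is semisimple.

We drop the hypotheses on $\g$, $A$ and $\Gamma$, and replace this description by a bijective parametrization which also gives the weight multiplicities. New modules are needed, since in this generality a cuspidal module need not be an evaluation module (Examples~\ref{ex:sl2} and~\ref{ex:gl11}).

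Let $L$ be a finite-dimensional Lie superalgebra with root lattice $Q$, and let $N$ be a nilpotent ideal. A maximal ideal $I$ of $U(N)$ has a stabilizer $P_I\subseteq L$, and there is a smallest subgroup $Q_I\subseteq Q$ such that $I$ is graded by $Q/Q_I$. We consider triples $(I,\Sigma,W)$. Here $I$ is taken up to the action of $\Hom(Q,\kc^\times)$, the symbol $\Sigma$ specifies a Fock space $\cF$ with one variable for each basis vector of $L/(\h+P_I)$, and $W$ is a graded simple $P_I$-module killed by $I$. The precise conditions are in Definition~\ref{def:triple}. To each triple we attach an explicit $L$-module $F(I,\Sigma,W)$.

\begin{theorem}\label{thm:A}
Let $\cG=(\g\otimes A)^\Gamma$ be any equivariant map superalgebra.
\begin{itemize}
\item[(i)] Each simple Harish-Chandra $\cG$-module is parabolically induced from a cuspidal bounded module. It factors through a finite-dimensional quotient $L$ of $\cG$ having a nilpotent ideal $N$ such that $\cG\to L/N$ is an evaluation map.
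\item[(ii)] For every finite-dimensional $L$ and every nilpotent ideal $N$, the assignment $(I,\Sigma,W)\mapsto F(I,\Sigma,W)$ is a bijection from nondegenerate triples to isomorphism classes of simple Harish-Chandra $L$-modules. Moreover,
\[
\dim F(I,\Sigma,W)^\mu=\dim(\cF\otimes W)^{\mu+Q_I}\qquad(\mu\in\h^*).
\]
\item[(iii)] Without its grading, $W$ is a finite direct sum of irreducible tensor products $\cS\hot M$, where $\cS$ is a simple weight module over a Weyl--Clifford algebra and $M$ is a simple Harish-Chandra module over a central extension of $P_I/N$. If $(L,N)$ is as in \textup{(i)}, with $\Gamma$ trivial and $A$ purely even, then $Q_I=0$ and $W=\cS\hot M$ for every nondegenerate triple.
\end{itemize}
\end{theorem}

By Proposition~\ref{prop:cofinite}, part (ii) covers every Lie superalgebra with finitely many roots. This includes the twisted and untwisted affine Lie superalgebras without the degree derivation.

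Like the result of \cite{CFR21}, Theorem~\ref{thm:A} ends at modules over finite-dimensional Lie superalgebras, here the modules $M$. It can be applied repeatedly until only central extensions of semisimple Lie superalgebras remain (Remark~\ref{rem:iterate}). We do not list the modules over those.

Our second result gives conditions under which the new modules do not appear.

\begin{theorem}\label{thm:B}
A simple bounded $\cG$-module $V$ is an evaluation module in each of the following cases.
\begin{itemize}
\item[(a)] The torus $\h$ lies in a semisimple subalgebra of $\g_\boh^\Gamma$ whose centralizer in $\g$ is zero.
\item[(b)] The group $\Gamma$ is trivial, $A$ is purely even and $\g_\boh$ is perfect.
\item[(c)] The group $\Gamma$ is trivial, $\g$ is any finite-dimensional simple Lie superalgebra, $\h$ is a Cartan subalgebra of the reductive part of $\g_\boh$, and $V$ is cuspidal.
\end{itemize}
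\end{theorem}

Several ideas are taken from earlier work. The cone argument for parabolic induction is that of \cite{Fer90,DMP00}. Passing to the stabilizer of an ideal is Mackey's method, as developed for Lie algebras and algebraic groups in \cite{Bla69,Dix96,Duf82}. Our modules come from a variant of the realization by formal vector fields of \cite{GS64,Bla69}, made to act on a Fock space as in the construction of Wakimoto modules. The main new steps are Proposition~\ref{prop:sub}, which controls submodules, and Lemma~\ref{lem:exist}, which produces the ideal $I$.

Section~\ref{sec:prelim} reduces the problem to finite dimension, and Section~\ref{sec:par} treats parabolic induction. Section~\ref{sec:max} studies the maximal ideals of $U(N)$. The modules $F(I,\Sigma,W)$ are constructed in Section~\ref{sec:free}, and the classification is proved in Section~\ref{sec:class}. Section~\ref{sec:cusp} contains the proof of Theorem~\ref{thm:B} and examples.

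\section{Preliminaries}\label{sec:prelim}

The field $\kc$ is algebraically closed of characteristic $0$. Ideals and modules are $\Z_2$-graded, and isomorphisms of modules may be odd. Brackets, centers and tensor products are meant in the super sense. Homogeneous elements are homogeneous both for parity and for the grading under discussion.

Let $L$ be a Lie superalgebra and let $\h\subseteq L_\boh$ be a finite-dimensional abelian subalgebra such that $L=\bigoplus_{\alpha\in\h^*}L^\alpha$. We say that $L$ has \emph{finitely many roots} if the set $\Delta$ of its nonzero weights is finite. Put $Q=\Z\Delta$. We call $\h$ a \emph{torus} if
\begin{equation}\label{eq:torus}
\text{every additive map $Q\to\kc$ is evaluation at an element of $\h$,}
\end{equation}
and we always assume this. The same property then holds for subgroups of $Q$. Condition \eqref{eq:torus} holds for the usual choices of $\h$. It can always be achieved by adjoining $\Hom(Q,\kc)$ as derivations; on a simple weight module this only amounts to choosing an origin for the $Q$-grading. In a quotient of $L$ we use the image of $\h$.

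All weight modules considered have their support $\Supp V$ in one coset of $Q$. A Harish-Chandra module is \emph{bounded} if its weight multiplicities are bounded.

\begin{proposition}\label{prop:cofinite}
If $L$ has finitely many roots, then it acts on each simple Harish-Chandra module $V$ through a finite-dimensional quotient.
\end{proposition}
\begin{proof}
An additive map $Q\to\Z$ vanishing on no root gives a decomposition $L=L^-\oplus L^0\oplus L^+$, where $L^0$ is the zero weight space. There is $s$ such that every product of more than $s$ operators from $\ad L^+$, or from $\ad L^-$, is zero. Fix $\lambda\in\Supp V$, and let $E$ be the sum of the $V^\mu$ for which $\mu-\lambda$ is a sum of at most $2s$ roots. Both $E$ and $LE$ are finite-dimensional, so $\{x\in L\mid xE=0\}$ has finite codimension.

Suppose $xE=0$. Expanding commutators shows that $U(L^-)U(L^+)\cdot x$, formed with the adjoint action, kills $V^\lambda$. The annihilator of $V^\lambda$ in $L$ is stable under $\ad L^0$. By the PBW theorem, the ideal generated by $x$ kills $V^\lambda$. The vectors killed by an ideal form a submodule, so $xV=0$.
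\end{proof}

A \emph{point} of $A$ is a homomorphism $A\to\kc$. For a finite $\Gamma$-stable set $S$ of points, let $J_S$ be the intersection of their kernels. The Chinese Remainder Theorem and averaging over $\Gamma$ give a surjective \emph{evaluation map}
\[
\cG\longrightarrow\bigoplus_{x\in S/\Gamma}\g^{\Gamma_x},\qquad\text{with kernel }\cG_S=(\g\otimes J_S)^\Gamma .
\]
An \emph{evaluation module} is a module killed by some $\cG_S$.

\begin{proposition}\label{prop:nilp}
Let $K$ be an ideal of finite codimension in $\cG$. For some $S$, the ideal $N=\cG_S/(K\cap\cG_S)$ of $L=\cG/(K\cap\cG_S)$ is nilpotent.
\end{proposition}
\begin{proof}
The bracket of $\cG$ is bilinear over $B=A_\boh^\Gamma$, so $[BK,\cG]\subseteq K$. The annihilator $\mathfrak c\subseteq B$ of $\cG/BK$ has finite codimension. The ring $A_\boh$ is integral over $B$, and $\Gamma$ is transitive on the primes over a given prime. Hence only finitely many primes of $A_\boh$ contain $\mathfrak c$, and all have residue field $\kc$. They define a set $S$ for which $J_S/\mathfrak cA$ is a nil ideal.

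Choose finitely many elements of $\cG_S$ whose images span $N$. Their coefficients generate an ideal of $A$ which is nilpotent modulo $\mathfrak cA$. Thus all sufficiently long brackets of these elements lie in $(\g\otimes\mathfrak cA)^\Gamma=\mathfrak c\cG\subseteq BK$. One further bracket takes them into $K$.
\end{proof}

We also need a form of the tensor product theorem of \cite{Che95,BLL15,CFR21}.

\begin{lemma}\label{lem:tensor}
For $i=1,2$, let $R_i$ be a unital associative superalgebra and let $h\mapsto h_i$ be a linear map from $\h$ to a commuting family of even $\ad$-diagonalizable elements of $R_i$. Let $W$ be a simple $R_1\otimes R_2$-module which is Harish-Chandra for the elements $h_1+h_2$. Then there are unique simple Harish-Chandra $R_i$-modules $W_i$ such that $W_1\otimes W_2$ is isomorphic to $W$ or to $W\oplus W$. We write $W=W_1\hot W_2$.
\end{lemma}
\begin{proof}
The elements $h_1,h_2$ preserve the weight spaces, so they have a common eigenvector. By simplicity, $W$ is a sum of finite-dimensional joint eigenspaces $W^{(\nu,\mu)}$. Fix $W^{(\lambda,\mu)}\neq0$. Any nonzero $R_1$-submodule $Y$ of $\bigoplus_\nu W^{(\nu,\mu)}$ satisfies $R_2Y=W$, so $Y^\lambda\ne0$. If $\dim Y^\lambda$ is minimal, then $W_1=R_1Y^\lambda$ is simple, and $W$ is a sum of copies of $W_1$. Likewise, $W$ is a sum of copies of a simple $R_2$-module $W_2$.

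The $R_2$-module $\Hom_{R_1}(W_1,W)$ embeds in $W$, so it contains $W_2$. This gives a surjection $W_1\otimes W_2\to W$. Even endomorphisms of $W_i$ are scalars, because its weight spaces are finite-dimensional. The density theorem now shows that $W_1\otimes W_2$ is simple or a sum of two copies of a simple module, up to parity \cite[Section~2]{CFR21}.
\end{proof}

\section{Parabolic induction theorem}\label{sec:par}

Let $L$ have finitely many roots. An additive map $l:Q\to\Z$ grades $L$ by \emph{degree}, and gives a decomposition $L=L_l^-\oplus L_l^0\oplus L_l^+$. It also grades weight modules, up to a shift. A module $V$ is \emph{$l$-bounded} if its degrees are bounded above. We then write $V^\tp$ for its component of highest degree.

As usual \cite[Section~2]{DMP00}, $V\mapsto V^\tp$ is a bijection from simple $l$-bounded weight modules to simple weight $L_l^0$-modules. Its inverse is \emph{parabolic induction}: one induces from $L_l^0\oplus L_l^+$ and takes the unique simple quotient. If $\dim L<\infty$, it preserves the Harish-Chandra property, since $U(L_l^-)$ is finite-dimensional in each degree. A simple Harish-Chandra module is \emph{cuspidal} if it is not $l$-bounded for any $l\neq0$.

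Let $\inj V$ be the set of roots $\alpha$ such that some even element of $L^\alpha$ is injective on $V$. Let $C_V\subseteq Q\otimes\mathbb R$ be the convex cone generated by $\inj V$.

\begin{lemma}\label{lem:cone}
If $V$ is a simple Harish-Chandra module, then $\Supp V=\Theta+\Z_{\ge0}\inj V$ for a finite set $\Theta$. In particular, $V$ is $l$-bounded if and only if $l\le0$ on $C_V$. If $\beta\in Q$ and $\Supp V$ contains a ray $\lambda+\Z_{\ge0}\beta$, then $\beta\in C_V$.
\end{lemma}
\begin{proof}
We may assume $\dim L<\infty$. An even root vector is $\ad$-nilpotent, so it is either injective or locally nilpotent on $V$. Order a homogeneous basis of $L$ with the injective even root vectors on the left and the even vectors of weight zero on the right. The PBW monomials containing none of the former send $V^\lambda$ into a finite-dimensional space. Take for $\Theta$ the weights of their images. The other assertions follow, since $C_V$ is closed.
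\end{proof}

Let $Q'$ be a subgroup of $Q$. A Harish-Chandra module is \emph{$Q'$-periodic} if its multiplicities are invariant under a subgroup of finite index in $Q'$. Comparing dimensions gives two facts that we use repeatedly.
\begin{itemize}
\item[(P1)] On a $Q'$-periodic module, an operator whose weight lies in $Q'$ is injective if and only if it is surjective.
\item[(P2)] Suppose that a Harish-Chandra module carries homogeneous operators, all injective or all surjective, whose weights lie in $Q$ and generate a cone containing $Q'$. Then it is $Q'$-periodic.
\end{itemize}

Put $C_V^0=C_V\cap(-C_V)$. We call $l$ \emph{adapted} to $V$ if $l$ vanishes on $C_V^0$, is negative on $C_V\setminus C_V^0$, and vanishes on no root outside $C_V^0$. Adapted maps exist because $C_V$ is a rational polyhedral cone.

\begin{theorem}\label{thm:par}
Let $V$ be a simple Harish-Chandra module, let $l$ be adapted to $V$, and let $Q^0$ be the root lattice of $L_l^0$. Then $V^\tp$ is a $Q^0$-periodic, bounded, cuspidal $L_l^0$-module. The weights of the even root vectors of $L_l^0$ that are bijective on $V^\tp$ generate the cone $Q^0\otimes\mathbb R$. In particular, cuspidal modules are bounded.
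\end{theorem}
\begin{proof}
The module $V$ is $l$-bounded by Lemma~\ref{lem:cone}. The face $C_V^0$ is generated by $\inj V\cap\ker l$, and it equals $Q^0\otimes\mathbb R$. The corresponding root vectors are injective on $V^\tp$. By (P2) and (P1), $V^\tp$ is $Q^0$-periodic and they are bijective on it. As $V^\tp$ is simple, its support lies in one coset of $Q^0$. Periodicity therefore makes it bounded and cuspidal.
\end{proof}

Together with Propositions~\ref{prop:cofinite} and~\ref{prop:nilp}, this proves Theorem~\ref{thm:A}(i).

\section{Maximal ideals and a tensor product theorem}\label{sec:max}

From now on $\dim L<\infty$ and $N$ is a nilpotent ideal of $L$. The group $T=\Hom(Q,\kc^\times)$ acts on $L$. After a choice of origin, it acts compatibly on every weight module. For a maximal two-sided ideal $I$ of $U(N)$, set
\[
\cA_I=U(N)/I,\qquad P_I=\{x\in L\mid[x,I]\subseteq I\},\qquad \h_I=\h\cap P_I .
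\]
Let $Q_I\subseteq Q$ be the subgroup on which the stabilizer of $I$ in $T$ is trivial. It is the smallest subgroup such that $I$ is $Q/Q_I$-graded. Consequently $\h_I$ is the annihilator of $Q_I$ in $\h$. Both $\cA_I$ and $P_I$ are $Q/Q_I$-graded. We write $\bar\mu=\mu+Q_I$.

The adjoint action of $N$ on $U(N)$ is locally nilpotent. Hence every nonzero ideal in a quotient of $U(N)$ contains a nonzero central element, and \emph{a quotient with center $\kc$ is simple}. Conversely, every $\cA_I$ is a \emph{Weyl--Clifford algebra}, that is, the tensor product of a Weyl algebra and the Clifford superalgebra of a nondegenerate form \cite{BM90,Her12}. In particular, its center is $\kc$. The ideals $I$ are parametrized by the coadjoint orbits in $N_\boh^*$ \cite{Her12}, but we shall not use this.

The next proof is the classical one \cite[Section~4.7]{Dix96}, with the grading retained.

\begin{lemma}\label{lem:weyl}
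The algebra $\cA_I$ is a tensor product of Weyl algebras on two homogeneous generators and Clifford algebras on one or two homogeneous generators.
\end{lemma}
\begin{proof}
We prove this for any graded superalgebra $R$ with center $\kc$ which is generated by a finite-dimensional graded nilpotent Lie subalgebra $\n\ni1$. We use induction on $\dim\n$. If $\n\ne\kc$, choose homogeneous $x,y\in\n$ with $[\n,y]\subseteq\kc$ and $[x,y]=1$. The centralizer $\n'$ of $y$ is an ideal of codimension one in $\n$. Let $R'$ be the subalgebra it generates. If $[y,y]\neq0$, then $R$ is the tensor product of $R'$ and the Clifford algebra on $y$, and we apply induction to $R'$.

Otherwise $y$ is central in $R'$. If $y$ is odd, replace $x$ by $x-yx^2$, so that $x^2=0$. In either parity, $D=\ad x$ is a locally nilpotent derivation of $R'$, and
\[
\pi(u)=\sum_{k\ge0}\frac{(-y)^kD^k(u)}{k!}
\]
is a graded algebra endomorphism of $R'$ whose image commutes with $x$ and $y$. We have $u=\sum_k y^k\pi(D^ku)/k!$. Since $x$ and $y$ generate a central simple superalgebra, $R$ is the tensor product of that superalgebra and $\pi(R')$. Apply induction to $\pi(\n')\subseteq\pi(R')$.
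\end{proof}

Write $z^\alpha$, $\alpha\in Q$, for the basis of the group algebra $\kc[Q]$. Define
\[
\cL_I=\bigoplus_{\alpha\in Q}z^\alpha\cA_I^{\bar\alpha},\qquad
\iota:U(N)\to\cL_I,\qquad \iota(u)=z^\alpha(u+I)\quad\text{for }u\in U(N)^\alpha .
\]
The kernel of $\iota$ is the largest $Q$-graded ideal contained in $I$. We call it the \emph{core} of $I$. The following is an instance of the loop realization of graded simple algebras; compare \cite{ABFP08}.

\begin{lemma}\label{lem:loop}
\begin{enumerate}
\item Let $R$ be obtained from a $Q$-graded quotient of $U(N)$ by inverting homogeneous even central elements. Suppose that its center is the graded algebra $\kc[Q']$ for a subgroup $Q'\subseteq Q$. Then $\bar R=R/(z^\beta-1\mid\beta\in Q')$ is a simple quotient of $U(N)$.
\item The monoid $\Pi=\{\beta\mid z^\beta\in\iota(U(N))\}$ generates the group $Q_I$. The algebra $\cL_I$ is generated by $\iota(U(N))$ and the $z^{-\beta}$ with $\beta\in\Pi$.
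\item Maximal ideals with the same core are $T$-conjugate.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The inverted elements become scalars in $\bar R$, so $U(N)\to\bar R$ is onto. The algebra $\bar R$ is $Q/Q'$-graded, and $R^\alpha\to\bar R^{\alpha+Q'}$ is bijective. Hence homogeneous central elements lift to central elements, and the center of $\bar R$ is $\kc$.

(2) Let $Q'\subseteq Q_I$ be the group generated by $\Pi$, and let $R\subseteq\cL_I$ be the subalgebra in question. It maps onto $\cA_I$ under $z^\alpha\mapsto1$. Since $\cA_I$ has center $\kc$, the center of $R$ is $\kc[Q']$. By (1), $\bar R\to\cA_I$ is an isomorphism. Thus $I$ is $Q/Q'$-graded, so $Q'=Q_I$ and $R^\alpha=z^\alpha\cA_I^{\bar\alpha}$.

(3) Let $I'$ have the same core as $I$. Then $\cA_{I'}$ is a quotient of $\iota(U(N))$ in which each $z^\beta$, $\beta\in\Pi$, becomes a nonzero scalar. After conjugating $I'$ by $T$, all these scalars are $1$. Then $U(N)\to\cA_{I'}$ factors through $\bar R=\cA_I$, so $I'=I$.
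\end{proof}

Fix $l:Q\to\Z$ and let $U_j$ be the component of degree $j$ of $U(N)$. By the PBW theorem, there is an algebra projection $\pr:U_0\to U(N_l^0)$ with kernel $\sum_{j>0}U_{-j}U_j$.

\begin{lemma}\label{lem:proj}
The map $I\mapsto I_0=\pr(I\cap U_0)$ is a $T$-equivariant bijection from the maximal ideals of $U(N)$ with $l(Q_I)=0$ to the maximal ideals of $U(N_l^0)$. We have $Q_{I_0}=Q_I$, and the stabilizer of $I_0$ in $L_l^0$ is $P_I\cap L_l^0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:weyl} and normal ordering, $U(N_l^0)/I_0$ is the Weyl--Clifford algebra on those generators of $\cA_I$ that have degree zero. Hence $I_0$ is maximal.

Conversely, let $I_0$ be maximal. Among the ideals of $U(N)$ that are graded by degree and whose degree zero part projects into $I_0$, let $I$ be the largest. Suppose that $u\in U_j$ is central modulo $I$. If $j\ne0$, the degree zero part of $I+U(N)u=I+uU(N)$ projects into $I_0$, so $u\in I$. If $j=0$, then $\pr(u)$ is congruent to a scalar $c$ modulo $I_0$, and the same argument gives $u-c\in I$. Thus $U(N)/I$ has center $\kc$, and $I$ is maximal. By maximality, the two constructions are mutually inverse.

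The map $\pr$ commutes with $T$ and with $\ad L_l^0$. Finally, if $x\in L_l^0$ stabilizes $I_0$, then the ideal $I+[x,I]$ equals $I$ by the choice of $I$.
\end{proof}

A \emph{graded $P_I$-module} is a $P_I$-module $W=\bigoplus W^{\bar\mu}$, graded by $(\lambda+Q)/Q_I$ for some $\lambda\in\h^*$, such that $\h_I$ acts on $W^{\bar\mu}$ by $\mu|_{\h_I}$. It is Harish-Chandra if all $W^{\bar\mu}$ are finite-dimensional. When $l(Q_I)=0$, tops and parabolic induction are defined for graded modules as in Section~\ref{sec:par}, with the same properties.

\begin{proposition}\label{prop:W}
We have $U(P_I)/U(P_I)I\cong\cA_I\otimes U_I$, where $U_I$ is the enveloping algebra of $P_I/N$ twisted by a $2$-cocycle. The graded simple Harish-Chandra modules $W$ over this algebra are exactly the graded simple summands of the modules
\begin{equation}\label{eq:finite}
\bigoplus_{\bar\mu\in(\lambda+Q)/Q_I}(\cS\hot M)^{\mu|_{\h_I}},
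\end{equation}
where $\cS$ and $M$ are simple Harish-Chandra modules over $\cA_I$ and $U_I$ whose product has finite-dimensional $\h_I$-weight spaces. Without its grading, $W$ is a finite direct sum of such products. If $Q/Q_I$ is torsion-free, there is a single summand.
\end{proposition}
\begin{proof}
Superderivations of a Weyl--Clifford algebra are inner. Choose a graded linear map $\theta:P_I\to\cA_I$, extending the natural map on $N$, such that $\ad\theta(x)=\ad x$ on $\cA_I$. The elements $x-\theta(x)$ commute with $\cA_I$. They satisfy the relations of $P_I/N$ up to the scalars $\theta([x,x'])-[\theta(x),\theta(x')]$. The PBW theorem gives the isomorphism. Lemma~\ref{lem:tensor} applies to $\h_I$, with $h_1=\theta(h)$ and $h_2=h-\theta(h)$.

Split $Q/Q_I$ into a free and a finite summand, and let $H\subseteq T$ be the character group of the finite one. By \eqref{eq:torus}, a grading amounts to the $\h_I$-weight decomposition together with a compatible action of $H$. A graded simple module $W$ is cyclic, so it has a maximal ungraded submodule. The $H$-translates of that submodule intersect in zero. Thus $W$ is semisimple of length at most $|H|$. A projection onto a simple summand $\cS\hot M$ induces a graded embedding of $W$ into \eqref{eq:finite}. Finally, \eqref{eq:finite} is the sum of the $H$-twists of $\cS\hot M$. It is therefore semisimple, and graded semisimple by averaging over $H$.
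\end{proof}

The modules $\cS$ are explicit. If $p_i,q_i$ are the homogeneous Weyl generators, then the elements $q_ip_i$ preserve the weight spaces and so have a common eigenvector. Hence $\cS$ is a tensor product of the spinor module and of modules $\kc[q_i]$, $\kc[q_i^{\pm1}]/\kc[q_i]$ or $q_i^{\nu}\kc[q_i^{\pm1}]$ with $\nu\notin\Z$.

\section{Free field modules}\label{sec:free}

Fix a maximal ideal $I$, and write $P=P_I$ and $\cA=\cA_I$. Choose once and for all decompositions
\[
\h=\h'\oplus\h_I,\qquad L=\h'\oplus C\oplus P,
\]
where $C$ has a homogeneous basis $c_1,\dots,c_n$ of weights $\alpha_1,\dots,\alpha_n\in Q/Q_I$. Let $O=\kc[[y_1,\dots,y_n]]$, where $y_i$ has the parity of $c_i$ and weight $-\alpha_i$. Let $\m$ be its maximal ideal. A series is homogeneous if all its monomials have the same weight and parity. Put $Y=\sum_iy_i\otimes c_i$ and $\partial_i=\partial/\partial y_i$.

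For $c=\sum a_ic_i$, let $\partial_c=\sum a_i\partial_i$. For $h\in\h$, let $\partial_h$ be the operator $z^\mu\mapsto\mu(h)z^\mu$. Set $\widetilde O=\kc[Q]\otimes O$, and let $\mathcal V$ be the free $\widetilde O$-module of derivations generated by $\partial_{\h'}\oplus\partial_C$. Consider the Lie superalgebras
\[
\mathfrak D'=\mathcal V\ltimes(\widetilde O\otimes P)\ \subseteq\ \mathfrak D=\mathcal V\ltimes(\widetilde O\otimes L).
\]

\begin{lemma}\label{lem:phi}
There is a graded linear map $x\mapsto D_x$ from $L$ to $O\otimes(\partial_{\h'}\oplus\partial_C\oplus P)$ such that $\varphi(x)=z^\alpha D_x$, for $x\in L^\alpha$, defines a homomorphism $\varphi:L\to\mathfrak D'$. It has the following properties.
\begin{enumerate}
\item If $x=h+c+p\in\h'\oplus C\oplus P$, then $D_x\equiv\partial_h+\partial_c+p$ modulo $\m$.
\item If $x\in N$, then $D_x=e^{\ad Y}x$.
\item $D_h=\partial_h$ for $h\in\h'$, and $D_h=h-\sum_i\alpha_i(h)y_i\partial_i$ for $h\in\h_I$.
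\end{enumerate}
\end{lemma}
\begin{proof}
The rules $x\mapsto z^\alpha x$ for $x\in L^\alpha$, $\partial_h\mapsto\partial_h-h$ and $\partial_i\mapsto\partial_i$ define an $\widetilde O$-linear automorphism $\gamma_0$ of $\mathfrak D$. The series $e^{\ad Y}$ converges $\m$-adically to another such automorphism. Put $\gamma=e^{\ad Y}\gamma_0$. For $\xi\in\mathcal V$ we have $\gamma(\xi)=\xi+\omega(\xi)$, where $\omega:\mathcal V\to\widetilde O\otimes L$ is $\widetilde O$-linear. The elements $\omega(\partial_h)$ and $\omega(\partial_i)$ of $O\otimes L$ are homogeneous, and congruent to $-h$ and $-c_i$ modulo $\m$. Hence $\omega$ induces an isomorphism $\mathcal V\to\widetilde O\otimes L/P$. Its matrix and the inverse matrix have homogeneous entries in $O$.

It follows that for each $x\in L$ there is a unique $\xi_x\in\mathcal V$ with $\varphi(x):=\gamma(x+\xi_x)\in\mathfrak D'$. This element has the stated form and satisfies (1). The subalgebras $1\otimes L$ and $\mathcal V$ commute, so $[\varphi(x),\varphi(x')]=\gamma([x,x']+[\xi_x,\xi_{x'}])$. By uniqueness, this is $\varphi([x,x'])$.

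If $x\in N$, then $\xi_x=0$, because $N$ is an ideal of $L$ contained in $P$. This gives (2). For (3), we have $\gamma(h+\partial_h)=\partial_h$ if $h\in\h'$. If $h\in\h_I$, the element $h-\sum\alpha_i(h)y_i\partial_i$ commutes with $Y$ and is fixed by $\gamma$.
\end{proof}

Call $l:Q\to\Z$ \emph{admissible} for $I$ if
\[
l(Q_I)=0\qquad\text{and}\qquad(L_l^0)_\boh\subseteq\h+P .
\]
Given the first condition, the second says that $l(\alpha_i)\neq0$ for every even $c_i$. Fix such an $l$, and put $\Sigma=\Sigma(l)=\{i\mid c_i\text{ is even and }l(\alpha_i)>0\}$. Define $\cF=\bigotimes_i\cF_i$, where $\cF_i=\kc[y_i]$ if $c_i$ is odd or $i\in\Sigma$, and $\cF_i=\kc[y_i^{\pm1}]/\kc[y_i]$ otherwise. Thus
\begin{equation}\label{eq:ch}
\ch\cF=\prod_{c_i\text{ odd}}(1+e^{-\alpha_i})\prod_{i\in\Sigma}\frac1{1-e^{-\alpha_i}}\prod_{c_i\text{ even},\ i\notin\Sigma}\frac{e^{\alpha_i}}{1-e^{\alpha_i}} .
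\end{equation}
The space $\cF$ is $l$-bounded and finite-dimensional in each degree. It is simple over the algebra generated by the $y_i$ and $\partial_i$, and its only endomorphisms are scalars.

Let $W$ be an $l$-bounded graded Harish-Chandra $P$-module. The following estimate lets us substitute formal series.
\begin{itemize}
\item[(E)] Let $v\in\cF\otimes W$ and $d\in\Z$. There is $k$ such that $(p\otimes a)v=0$ whenever $p$ is a product of at least $k$ of the variables $y_i$, the element $a\in U(P)$ is homogeneous, and $\deg p+\deg a=d$.
\end{itemize}
Indeed, suppose $(p\otimes a)v\ne0$. The exponents in $p$ of the odd variables and of the variables of positive degree are then bounded. Also $\deg a$ is bounded above, so $\deg p$ is bounded below. All remaining variables have negative degree, so their exponents are bounded too.

In particular, homogeneous series act on $\cF$. Through $\varphi$, the algebra $L$ therefore acts on
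\begin{equation}\label{eq:F}
F(W)=F(I,\Sigma,W)=\bigoplus_{\mu\in\h^*}z^\mu(\cF\otimes W)^{\bar\mu}.
\end{equation}
By Lemma~\ref{lem:phi}(3), the summand indexed by $\mu$ is the $\mu$-weight space. So $F(W)$ is an $l$-bounded Harish-Chandra module. It depends on $l$ only through $\Sigma$.

\begin{proposition}\label{prop:sub}
Suppose that $IW=0$. Then every $Q_I$-periodic submodule $V$ of $F(W)$ equals $F(W')$ for a graded submodule $W'$ of $W$.
\end{proposition}
\begin{proof}
Let $\cB=\bigoplus_{\alpha\in Q}z^\alpha B^{\bar\alpha}$, where $B^{\bar\alpha}$ is the space of power series in the $y_i$, with coefficients in $\cA$, all of whose terms have weight $\bar\alpha$. By (E), the algebra $\cB$ acts on $F(W)$. Let $\cB_k$ be the ideal of series of order at least $k$ in the $y_i$. Then $\cB/\cB_1=\cL_I$. An element $u\in U(N)^\alpha$ acts as $\varphi(u)=z^\alpha e^{\ad Y}u\in\cB$, which reduces to $\iota(u)$ modulo $\cB_1$. Let $\cB_V$ be the $Q$-graded subalgebra of elements of $\cB$ that preserve $V$.

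\claim{1}{The algebra $\cB_V$ maps onto $\cL_I$.}

For $\beta\in\Pi$, choose a homogeneous $u$ with $\iota(u)=z^\beta$. Then $\varphi(u)$ is invertible in $\cB$. It is injective on $V$, hence bijective on $V$ by (P1). So $\varphi(u)^{-1}\in\cB_V$, and Lemma~\ref{lem:loop}(2) gives the claim.

\claim{2}{We have $\cB_V=\cB$.}

By Claim~1, the image of $\cB_V\cap\cB_1$ in $\cB_1/\cB_2=\bigoplus z^\alpha(C^*\otimes\cA)^{\bar\alpha}$ is a graded $\cL_I$-subbimodule. It is stable under $z^\beta$ for $\beta\in Q_I$, and $\cA$ is central simple. So it equals $\bigoplus z^\alpha(C'\otimes\cA)^{\bar\alpha}$ for a graded subspace $C'\subseteq C^*$.

Suppose that $C'$ annihilates a homogeneous $c\in C\setminus\{0\}$. Then $b\mapsto(\partial_cb)|_{y=0}$ vanishes on $\cB_V\cap\cB_1$. It induces a derivation $\delta:\cL_I\to\kc[Q]\otimes\cA$ with
\[
\delta(\iota(u))=z^\alpha([c,u]+I)\qquad(u\in U(N)^\alpha).
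\]
For $\beta\in Q_I$, the element $\delta(z^\beta)\in z^\beta\cA$ commutes with $\cL_I$. Hence $\delta(z^\beta)=\kappa(\beta)z^\beta$ for an additive map $\kappa:Q_I\to\kc$, which is zero if $c$ is odd. By \eqref{eq:torus}, $\kappa$ is evaluation at some $h\in\h$. We take $h=0$ if $\kappa=0$. The map $\delta-\partial_h$ is then $\kc[Q_I]$-linear.

For $u\in I$, the element $\iota(u)$ lies in the ideal of $\cL_I$ generated by the $z^\beta-1$, $\beta\in Q_I$. Applying $\delta-\partial_h$ and setting all $z^\alpha$ equal to $1$, we get $[c-h,u]\in I$. Thus $c\in\h+P$, a contradiction.

So $C'=C^*$. The associated graded algebra of $\cB$ is generated in orders $0$ and $1$. Hence $\cB_V$ maps onto every $\cB/\cB_k$, and (E) gives the claim.

\smallskip
Since $V$ is stable under all $z^\beta$ with $\beta\in Q_I$, we can write $V=\bigoplus z^\mu X^{\bar\mu}$ for a graded subspace $X\subseteq\cF\otimes W$. Let $x_k\in L^{\beta_k}$ form a homogeneous basis of $L$. By Lemma~\ref{lem:phi}(1), the $D_{x_k}$ form an $O$-basis of $O\otimes(\partial_{\h'}\oplus\partial_C\oplus P)$. So a homogeneous element $b\in\partial_C\oplus P$ of weight $\bar\alpha$ is a sum $\sum p_kD_{x_k}$ with homogeneous $p_k\in O$. By Claim~2, $z^\alpha b=\sum(z^{\alpha-\beta_k}p_k)\varphi(x_k)$ preserves $V$. Thus $X$ is stable under the $y_i$, the $\partial_i$ and $P$. It follows that $X=\cF\otimes W'$ for a graded submodule $W'$.
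\end{proof}

We next identify the top of $F(W)$. For a graded $P_l^0$-module $W_0$, let $\Co(W_0)^\mu$ consist of the $P_l^0$-linear maps $f:U(L_l^0)\to W_0$ such that
\[
f(uh)=\mu(h)f(u)\quad(h\in\h),\qquad f\big(U(L_l^0)^\alpha\big)\subseteq W_0^{\overline{\mu+\alpha}}\quad(\alpha\in Q).
\]
Their sum $\Co(W_0)$ is a weight submodule of the coinduced module. Let $X$ be a weight $L_l^0$-module. By Frobenius reciprocity, a graded $P_l^0$-map $X\to W_0$ lifts to an $L_l^0$-map $X\to\Co(W_0)$. The kernel of the lift is the largest submodule killed by the original map.

\begin{proposition}\label{prop:top}
There is a one-dimensional graded $P_l^0$-module $\kc_\chi$, independent of $W$ and killed by $N_l^0$, such that
\[
F(W)^\tp\cong\Co(\kc_\chi\otimes W^\tp).
\]
It is trivial if $l=0$. If $W\ne0$ and $IW=0$, then $I_0F(W)^\tp\neq F(W)^\tp$, and the core of $I_0$ acts nilpotently on $F(W)^\tp$.
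\end{proposition}
\begin{proof}
The variables of degree zero are odd and generate an exterior algebra $\Lambda$. We have $\cF^\tp=\Lambda v_0$ for a homogeneous vector $v_0$. Filter $\cF^\tp\otimes W^\tp$ by $E_k=\Lambda^{\ge k}v_0\otimes W^\tp$. We make two observations.

First, if $p\in\m$ and $a\in U(P)$ are homogeneous of total degree zero, then $(p\otimes a)E_k\subseteq E_{k+1}$. Indeed, a term of $p\otimes a$ either has a factor of positive degree, and then kills the top, or involves only variables of degree zero. Second, a homogeneous $\xi\in\sum_i\m\partial_i$ of degree zero preserves each $E_k$. This follows from the first observation and the Leibniz rule.

Let $\ev:F(W)^\tp\to E_0/E_1=\kc v_0\otimes W^\tp$ be the surjection that sets all $z^\mu$ equal to $1$. For $x\in P_l^0$, the component of $D_x$ in $O\otimes\partial_C$ has coefficients in $\m$. It acts on $\cF^\tp/\Lambda^{\ge1}v_0$ by a scalar $\chi(x)$. This scalar is zero if $x\in N_l^0$ or if $l=0$. Lemma~\ref{lem:phi}(1) and the two observations give
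\[
\ev\circ\,\varphi(x)=(\chi(x)+x)\circ\ev .
\]
The case $W=\kc$ shows that $\chi$ makes $\kc v_0$ a graded $P_l^0$-module $\kc_\chi$. So $\ev$ lifts to a map $F(W)^\tp\to\Co(\kc_\chi\otimes W^\tp)$.

This map is injective. To see this, take a nonzero submodule of $F(W)^\tp$, and in it a weight vector $z^\mu v$ with $v\in E_k\setminus E_{k+1}$ and $k$ minimal. If $k>0$, then $\partial_iv\notin E_k$ for some $c_i$ of degree zero. By Lemma~\ref{lem:phi}(1) and the two observations, $D_{c_i}(z^\mu v)\notin z^\mu E_k$. Applying a suitable $\h$-weight component of $c_i$ to $z^\mu v$ now contradicts the minimality of $k$. So $k=0$, and $\ev$ is nonzero on the submodule.

By the PBW theorem, an element of $\Co(W_0)^\mu$ is determined by its values on the ordered monomials in the $c_i$ of degree zero. Therefore $\dim\Co(W_0)^\mu\le\dim(\Lambda\otimes W_0)^{\bar\mu}$, and our injection is an isomorphism.

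Finally, suppose $IW=0$. Then $I_0$ kills $W^\tp$, so $\ev$ vanishes on $I_0F(W)^\tp$. By Lemma~\ref{lem:phi}(2) and the first observation, each $Q$-homogeneous element of $I_0$ raises the finite filtration $(E_k)$.
\end{proof}

\section{Classification theorem}\label{sec:class}

Fix one maximal ideal of $U(N)$ in each $T$-orbit.

\begin{definition}\label{def:triple}
A \emph{triple} $(I,\Sigma,W)$ consists of one of the chosen ideals $I$, an isomorphism class of graded simple Harish-Chandra $P_I$-modules $W$ with $IW=0$, and a set $\Sigma$. We require that $\Sigma=\Sigma(l)$ for some $l$ which is admissible for $I$ and for which $W$ is $l$-bounded. The triple is \emph{nondegenerate} if $Q_I\subseteq C_{F(W)}$.
\end{definition}

Nondegeneracy is automatic if $Q_I=0$. In general it is a rank condition on explicit matrices, since a root vector acts on $F(W)^\mu$ by a matrix that depends affinely on $\mu$ within each coset of $Q_I$.

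\begin{lemma}\label{lem:exist}
Let $X$ be a cuspidal $L$-module. There is a maximal ideal $I$ of $U(N)$ such that $L_\boh\subseteq\h+P_I$ and $X/IX$ has a graded simple Harish-Chandra quotient. The same then holds for each $T$-conjugate of $I$.
\end{lemma}
\begin{proof}
The module $X$ is finitely generated over the subalgebra $L'=L_\boh+N$, so it has a simple $L'$-quotient $X'$. The bijective root vectors of Theorem~\ref{thm:par} are surjective on $X'$. By (P2), $X'$ is $Q$-periodic. Let $Z$ be the center of the image of $U(N)$ in $\End X'$. It is stable under $\ad L'$.

\claim{1}{Every nonzero homogeneous element of $Z$ is even and bijective.}

An odd element of $Z$ has square zero. A homogeneous even $u\in Z$ satisfies $(\ad u)^2L'=0$, so it is injective or locally nilpotent. In the first case it is bijective, by (P1). Let $\mathfrak p$ be the ideal of $Z$ spanned by the homogeneous locally nilpotent elements.

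Let $u\in\mathfrak p$ and $x\in L_\boh$ be homogeneous, and suppose that $w=[x,u]\notin\mathfrak p$. Then $u$ is even, $w$ is bijective, and $[w^{-1}x,u]=1$. In a module over the first Weyl algebra, a locally nilpotent generator is surjective. So $u$ is surjective and not injective, contrary to (P1). Thus $\mathfrak p$ is stable under $\ad L'$.

Since $U(N)$ is Noetherian, the ideal generated by $\mathfrak p$ in its image is generated by finitely many homogeneous elements of $\mathfrak p$. These supercommute and are locally nilpotent, so they have a common null vector. The vectors killed by $\mathfrak p$ therefore form a nonzero $L'$-submodule. Hence $\mathfrak p=0$.

\claim{2}{There is a maximal ideal $I$ with $IX\ne X$ and $L_\boh\subseteq\h+P_I$.}

Let $R\subseteq\End X'$ be generated by $N$ and the inverses of the nonzero homogeneous elements of $Z$. A central element of $R$ of weight zero has an eigenvalue, so it is a scalar by Claim~1. As subgroups of $Q$ are free, the center of $R$ is a group algebra $\kc[Q']$, with basis $z^\beta$ of weight $\beta$. Let $I$ be the kernel of $U(N)\to R/(z^\beta-1\mid\beta\in Q')$. It is maximal by Lemma~\ref{lem:loop}(1). The module $X'$ is free over $\kc[Q']$, so $IX'\ne X'$ and $IX\neq X$.

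For $x\in L_\boh^\alpha$ we have $[x,z^\beta]=\kappa(\beta)z^{\alpha+\beta}$, where $\kappa:Q'\to\kc$ is additive, and $\kappa=0$ if $\alpha\notin Q'$. By \eqref{eq:torus}, $\kappa$ is evaluation at some $h\in\h$. Then $[x-h,z^\beta]=\kappa(\beta)z^\beta(z^\alpha-1)$, so $x-h\in P_I$. This proves the claim.

\smallskip
By Claim~2 and the PBW theorem, $X$ is finitely generated over $P_I$. So $X/IX$ has a graded simple quotient $W$. For $\beta\in\Pi$, some element of $U(N)^\beta$ acts as $1$ on $W$. Hence the image of $X^\nu$ in $W$ lies in the image of $X^{\nu+\beta}$. Since $\Pi$ generates $Q_I$, each $W^{\bar\mu}$ is a directed union of such images. It is finite-dimensional because $X$ is bounded. The last assertion follows from the action of $T$ on $X$.
\end{proof}

\begin{theorem}\label{thm:class}
The module $F(I,\Sigma,W)$ is simple if and only if the triple is nondegenerate. Every simple Harish-Chandra $L$-module is isomorphic to $F(I,\Sigma,W)$ for exactly one nondegenerate triple.
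\end{theorem}
\begin{proof}
Suppose that the triple is nondegenerate. By (P2), every submodule of $F(W)$ is $Q_I$-periodic. So $F(W)$ is simple by Proposition~\ref{prop:sub}. Conversely, the support of $F(W)$ is stable under $Q_I$. If $F(W)$ is simple, Lemma~\ref{lem:cone} gives $Q_I\subseteq C_{F(W)}$.

Now let $V$ be a simple Harish-Chandra module, let $l$ be adapted to $V$, and put $X=V^\tp$.

\claim{1}{The module $V$ comes from a nondegenerate triple.}

Apply Lemma~\ref{lem:exist} to $L_l^0$, $N_l^0$ and $X$. We get a maximal ideal $I_0$ of $U(N_l^0)$ and a graded simple Harish-Chandra quotient $W_0$ of $X/I_0X$. Let $I$ correspond to $I_0$ under Lemma~\ref{lem:proj}. After conjugating by $T$, we may assume that $I$ is one of the chosen ideals. By the same lemma, $l$ is admissible for $I$, and $W_0$ is a graded $P_l^0$-module, where $P=P_I$.

Let $W$ be the graded simple $l$-bounded $P$-module with top $\kc_\chi^*\otimes W_0$. It is Harish-Chandra. The graded submodule $IW=U(P_l^-)IW^\tp$ meets the top in $I_0W^\tp=0$, so $IW=0$. Thus $(I,\Sigma(l),W)$ is a triple. By Proposition~\ref{prop:top}, the map $X\to W_0$ lifts to an embedding of $X$ in $F(W)^\tp$.

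Let $V'=U(L)X\subseteq F(W)$. As an $L_l^0$-module, it is a quotient of $U(L_l^-)\otimes X$. An even root vector of $L_l^0$ which is bijective on $X$ is bijective on this tensor product, since it is locally nilpotent on the first factor. It is therefore surjective on $V'$. By Theorem~\ref{thm:par}, (P2) and (P1), the module $V'$ is $Q^0$-periodic and these root vectors are bijective on it. Since $Q_I=Q_{I_0}\subseteq Q^0$, Proposition~\ref{prop:sub} gives $V'=F(W)$, and the triple is nondegenerate. So $F(W)$ is simple with top $X$. Hence $F(W)\cong V$.

\claim{2}{If $V\cong F(I,\Sigma,W)$, then $l$ is admissible for $I$, $\Sigma=\Sigma(l)$, and $W$ is $l$-bounded.}

Since $V$ is $l$-bounded, \eqref{eq:F} shows that $l(Q_I)=0$ and that $W$ is $l$-bounded. Let $l'$ be a map as in Definition~\ref{def:triple}. For even $c_i$, let $\beta_i\in Q$ lift $-\alpha_i$ if $i\in\Sigma$, and lift $\alpha_i$ otherwise. The support of $V$ contains a ray in the direction $\beta_i$, so $\beta_i\in C_V$. Also $l'(\beta_i)<0$ and $l'\le0$ on $C_V$, so $-\beta_i\notin C_V$. As $l$ is adapted, $l(\beta_i)<0$. This proves the claim.

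\claim{3}{The triple is unique.}

Suppose that $V\cong F(I,\Sigma,W)\cong F(I',\Sigma',W')$. By Claim~2, Proposition~\ref{prop:top} applies to both triples with the same $l$. Since $I_0'$ is maximal and $I'_0X\ne X$, the annihilator of $X$ in $U(N_l^0)$ lies in $I_0'$. A power of the core of $I_0$ kills $X$, so this core lies in $I_0'$. By symmetry, $I_0$ and $I_0'$ have the same core. Lemmas~\ref{lem:loop}(3) and~\ref{lem:proj} show that $I$ and $I'$ are $T$-conjugate. Hence $I=I'$, and $\Sigma=\Sigma(l)=\Sigma'$.

After a parity shift, the isomorphism $F(W)\to F(W')$ is even. Its graph is a $Q_I$-periodic submodule of $F(W\oplus W')$. By Proposition~\ref{prop:sub}, it equals $F(W'')$ for a graded submodule $W''$. Then $W''$ projects isomorphically onto both $W$ and $W'$.
\end{proof}

This proves Theorem~\ref{thm:A}(ii). The multiplicities are given by \eqref{eq:ch} and \eqref{eq:F}.

\begin{corollary}
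A simple module $F(I,\Sigma,W)$ is cuspidal if and only if $L_\boh\subseteq\h+P_I$ and $W$ is not $l$-bounded for any $l\ne0$ vanishing on $Q_I$. In that case it is isomorphic to $\Co(W)$, formed with $l=0$.
\end{corollary}
\begin{proof}
For a cuspidal module, the map $l$ in Definition~\ref{def:triple} is zero, so $L_\boh\subseteq\h+P_I$. When this inclusion holds, $\cF$ is finite-dimensional. Then $F(W)$ is $l$-bounded exactly when $l(Q_I)=0$ and $W$ is $l$-bounded. The last assertion is Proposition~\ref{prop:top}.
\end{proof}

\begin{remark}\label{rem:iterate}
Theorem~\ref{thm:class} applies in turn to the central extension of $P_I/N$ that acts on $M$, with the image of $\h_I$ as torus. If $P_I/N$ has a nonzero abelian ideal, its preimage in the extension is nilpotent, and using that ideal lowers the dimension. So after finitely many steps only central extensions of semisimple Lie superalgebras remain.
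\end{remark}

\section{Cuspidal bounded modules}\label{sec:cusp}

We return to $\cG=(\g\otimes A)^\Gamma$, with $L$ and $N$ as in Proposition~\ref{prop:nilp}.

A simple bounded $L$-module $V$ is finitely generated over $L_\boh$, so it has a simple bounded $L_\boh$-quotient $X$. Then $V$ embeds in the module coinduced from $X$. The latter has a finite $L_\boh$-filtration with quotients $\Hom_\kc(\bigwedge^kL_\bon,X)$. Two consequences will be used.
\begin{itemize}
\item[(C1)] $\Supp V$ lies in finitely many translates of $\Supp X$. An element of $N_\boh$ that kills $X$ is nilpotent on $V$.
\item[(C2)] If $N_\boh X=0$, then $V$ is an evaluation module.
\end{itemize}
For (C2), note that $N$ acts locally finitely on $V$, by (C1) and the PBW theorem. By Engel's theorem it kills a nonzero vector, so $NV=0$.

\begin{lemma}\label{lem:bounded}
Let $\mathfrak k$ be the image of $L_\boh$ in $\End X$, and let $\n$ be a nilpotent ideal of $\mathfrak k$.
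\begin{enumerate}
\item The associative algebra generated by $\n$ is a domain, and elements of $\n$ of weight zero are scalars.
\item Let $\fa\subseteq\n$ be an abelian ideal of $\mathfrak k$. If $v_1,\dots,v_r\in\fa$ are nonzero weight vectors whose weights sum to zero, then they commute with every semisimple subalgebra of $\mathfrak k$.
\item If $\Gamma$ is trivial, then $\g_\boh\otimes(J_S)_\boh$ acts on $X$ by scalars. In particular, $[\g_\boh,\g_\boh]\otimes(J_S)_\boh$ kills $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A prime ideal of $U(\mathfrak k)$ meets $U(\n)$ in a prime ideal, and prime ideals of $U(\n)$ are completely prime \cite[3.3.4, 3.7.2]{Dix96}. So $\n$ generates a domain. Let $u$ be an element of weight zero in this domain such that $\ad u$ is nilpotent on $\mathfrak k$. If $c$ is an eigenvalue of $u$, then $u-c$ is locally nilpotent, since $X$ is simple. It is nilpotent, since $X$ is bounded. Hence $u=c$.

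(2) The same argument shows that $v_1\cdots v_r$ is a nonzero scalar. So each $v_i$ is a unit in the commutative domain generated by $\fa$. Locally nilpotent derivations of such a domain kill its units. A semisimple subalgebra is generated by $\ad$-nilpotent elements, so it commutes with each $v_i$.

(3) The part of weight zero acts by scalars, by (1). If $x\in\g_\boh^\alpha$, $\alpha(h)=1$ and $a\in(J_S)_\boh$, then $x\otimes a=[h\otimes a,x\otimes1]$ acts by zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) Let $\s$ be the semisimple subalgebra. A Cartan subalgebra of $\s$ containing $\h$ has an eigenvector in $V$, so $V$ is a bounded weight module for it too. We may thus assume that $\h$ is a Cartan subalgebra of $\s$. Let $\n$ be the image of $N_\boh$ in $\End X$, and let $\fa$ be its center. The weights of a weight basis of the $\s$-module $\fa$ sum to zero. By Lemma~\ref{lem:bounded}(2), $[\s,\fa]=0$. But $\g\otimes A$ has no trivial $\s$-subquotient. So $\fa=0$, hence $\n=0$, and (C2) applies.

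(b) This follows from Lemma~\ref{lem:bounded}(3) and (C2).

(c) We use Kac's classification and his description of the simple Lie superalgebras \cite{Kac77}. Suppose first that $\g$ is none of $\mathfrak{sl}(m|n)$ with $m\neq n$, $\mathfrak{osp}(2|2n)$ and $W(n)$. Then the reductive part of $\g_\boh$ is semisimple and has no nonzero invariants in $\g$, so (a) applies.

In the three remaining cases, an element $d\in\h$ defines a grading $\g=\bigoplus_{j\ge-1}\g_j$ compatible with parity. Here $\g_0=\s\oplus\kc d$ with $\s$ semisimple, and $\g_j^{\s}=0$ for $j\ne0$. We show that no simple bounded module $V$ is cuspidal. Elements of $\cG_\boh$ are regarded as operators on $X$.

\claim{1}{The image of $N_\boh$ is abelian.}

The space $\g_\boh/[\g_\boh,\g_\boh]$ is one-dimensional. By Lemma~\ref{lem:bounded}(3), $\g_\boh\otimes(J_S)_\boh$ acts through a product $\tau\otimes\psi$ of two linear forms. If the claim fails, there are odd root vectors $x\in\g^\alpha$, $y\in\g^{-\alpha}$ and $a,b\in A_\bon$ with $\tau([x,y])\psi(ab)\neq0$. Then $[x\otimes a,y\otimes b]$ and $[x\otimes b,y\otimes a]$ are nonzero scalars. In particular, $u=(x\otimes a)(y\otimes a)\ne0$, by Lemma~\ref{lem:bounded}(1).

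The element $y\otimes a$ commutes with $x\otimes a$ because $a^2=0$, and with $y\otimes b$ because $\tau([y,y])=0$. So $u'=(x\otimes a)(y\otimes b)$ satisfies $[u',u]\in\kc^\times u$. Both $u$ and $u'$ preserve the weight spaces. Hence $u$ is nilpotent on each of them, and so on the bounded module $X$. This contradicts Lemma~\ref{lem:bounded}(1).

\claim{2}{The image $\mathfrak k$ of $L_\boh$ does not have components of both positive and negative degree.}

Let $\n$ be the image of $N_\boh$ plus the part of $\mathfrak k$ of positive degree. It is a solvable ideal spanned by $\ad$-nilpotent elements, so it is nilpotent. It contains $\mathfrak k_j$ for all $j\ne0$. Suppose that $\mathfrak k_{-1}\ne0$ and that $\mathfrak k_j\ne0$ for some $j>0$. If $j$ can be chosen odd, let $\fa$ be the image of $N_\boh$. Otherwise take $j$ maximal, and let $\fa$ be that image plus $\mathfrak k_j$; here $[\mathfrak k_{-1},\mathfrak k_j]\subseteq\mathfrak k_{j-1}=0$. In both cases $\fa$ is an abelian ideal containing $\mathfrak k_{-1}$ and $\mathfrak k_j$.

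The sum of the weights of $\mathfrak k_{-1}$ and the sum of the weights of $\mathfrak k_j$ both vanish on $\h\cap\s$. On $d$ they take integer values of opposite signs. So suitable repetitions of weight bases of these two spaces have total weight zero. Lemma~\ref{lem:bounded}(2) gives $[\s,\mathfrak k_{-1}]=0$, which contradicts $\g_{-1}^\s=0$.

\smallskip
By Claim~2, either all sums $\bigoplus_{i\ge k}X_i$ or all sums $\bigoplus_{i\le k}X_i$ of $d$-eigenspaces are submodules. So $d$ is a scalar on the simple module $X$. By (C1), $d$ has finitely many eigenvalues on $V$. Therefore $V$ is not cuspidal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(iii)}]
By Proposition~\ref{prop:W}, it remains to show that $Q_I=0$ when $\Gamma$ is trivial and $A$ is even. Let $V=F(I,\Sigma,W)$ be simple, and let $l$ be adapted to $V$. Apply Lemma~\ref{lem:bounded}(3) and (C1) to the simple bounded $\g_l^0\otimes A$-module $V^\tp$. They show that the even root vectors of $N_l^0$ are nilpotent on it. By the PBW theorem, $U(N_l^0)$ acts locally finitely on $V^\tp$. So its elements of nonzero weight act locally nilpotently. None of them is congruent to $1$ modulo $I_0$, because $I_0V^\tp\ne V^\tp$ by Proposition~\ref{prop:top}. Lemmas~\ref{lem:loop}(2) and~\ref{lem:proj} give $Q_I=Q_{I_0}=0$.
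\end{proof}

The next two examples show that neither hypothesis in the last sentence of Theorem~\ref{thm:A} can be dropped.

\begin{example}\label{ex:sl2}
Let $\g=\mathfrak{sl}_2$, with standard basis $e,h,f$ and positive root $\alpha$. Let $A=\kc[t]$, and let $\Gamma=\Z/2$ change the signs of $e$, $f$ and $t$. Truncating at $t^3$ gives $L=\kc h\ltimes N$, where $N$ is the Heisenberg algebra with basis $et,ft,ht^2$.

For $I=(ht^2-c)$ with $c\ne0$, the algebra $\cA_I$ is a Weyl algebra and $P_I=L$. We obtain the cuspidal modules $q^\nu\kc[q^{\pm1}]$, $\nu\notin\Z$. For $I=(ht^2,\,et-1,\,ft-c)$, we have $Q_I=Q$ and $P_I=N$. The module $F(W)$ has basis $z^\mu$, $\mu\in\lambda+Q$, on which $et$ acts as $z^\alpha$ and $ft$ as $cz^{-\alpha}$. This triple is nondegenerate exactly when $c\neq0$, and the module is then cuspidal.

None of these is an evaluation module. Indeed, $\cG$ acts through a solvable nonabelian quotient, whereas the targets of its evaluation maps are reductive. So Theorem~\ref{thm:B}(c) fails for general $\Gamma$.
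\end{example}

\begin{example}\label{ex:gl11}
Let $\g=\mathfrak{gl}(1|1)$, with odd root vectors $x,y$. Let $A$ be the exterior algebra on one odd generator $\theta$, and let $\Gamma$ be trivial. The ideal $N=\g\otimes\theta$ is abelian. Let $I$ be the kernel of the character with $x\theta\mapsto1$ and $y\theta\mapsto1$. Then $Q_I=Q$, and $P_I/N\cong\mathfrak q(1)$ is spanned by $x+y$ and the identity matrix. The space $\cF$ is an exterior algebra on one variable. The even root vectors $x\theta$ and $y\theta$ act invertibly on $F(W)$. So every graded simple $W$ killed by $I$ gives a cuspidal module which is not an evaluation module.
\end{example}

\begin{remark}
A cuspidal evaluation module can have several infinite-dimensional tensor factors, contrary to \cite[Proposition~4.5]{CFR21}. Take $\g=D(2,1;a)$, with even roots $\pm\beta_1,\pm\beta_2,\pm\beta_3$. Let $S_i$ be a simple $\g_\boh$-module which is cuspidal for the $i$-th copy of $\mathfrak{sl}_2$ and trivial for the other two. Let $V_i$ be a simple quotient of the $\g$-module induced from $S_i$. It is $\Z\beta_i$-periodic by (P2), and its support lies in finitely many cosets of $\Z\beta_i$. Since the $\beta_i$ form a basis of $\h^*$, the product of $V_1,V_2,V_3$ evaluated at three distinct points is bounded and cuspidal.
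\end{remark}

\begin{thebibliography}{ABFP08}

\bibitem[ABFP08]{ABFP08} B.~Allison, S.~Berman, J.~Faulkner and A.~Pianzola, \emph{Realization of graded-simple algebras as loop algebras}, Forum Math. 20 (2008).

\bibitem[BM90]{BM90} A.~Bell and I.~Musson, \emph{Primitive factors of enveloping algebras of nilpotent Lie superalgebras}, J. London Math. Soc. (2) 42 (1990).

\bibitem[Bla69]{Bla69} R.~Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. 144 (1969).

\bibitem[BLL15]{BLL15} D.~Britten, M.~Lau and F.~Lemire, \emph{Weight modules for current algebras}, J. Algebra 440 (2015); arXiv:1411.3788.

\bibitem[CFR21]{CFR21} L.~Calixto, V.~Futorny and H.~Rocha, \emph{Harish-Chandra modules for map and affine Lie superalgebras}, arXiv:2104.07517.

\bibitem[CM21]{CM21} L.~Calixto and T.~Macedo, \emph{Finite-dimensional representations of map superalgebras}, arXiv:2105.06994.

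\bibitem[CT24]{CT24} M.~Chaffe and L.~Topley, \emph{Category $\mathcal O$ for truncated current Lie algebras}, Canad. J. Math. 76 (2024); arXiv:2304.09561.

\bibitem[CW24]{CW24} C.-W.~Chen and Y.~Wang, \emph{Typical representations of Takiff superalgebras}, arXiv:2404.07894.

\bibitem[CHZ26]{CHZ26} F.~Chen, X.~Huang and R.~Zhou, \emph{Parabolic induction for Takiff algebras and character formulas in Chari's category $\widetilde{\mathcal O}$}, arXiv:2610.02787.

\bibitem[Che95]{Che95} S.-J.~Cheng, \emph{Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras}, J. Algebra 173 (1995).

\bibitem[DMP00]{DMP00} I.~Dimitrov, O.~Mathieu and I.~Penkov, \emph{On the structure of weight modules}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[Dix96]{Dix96} J.~Dixmier, \emph{Enveloping algebras}, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem[Duf82]{Duf82} M.~Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques}, Acta Math. 149 (1982).

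\bibitem[Fer90]{Fer90} S.~Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces, I}, Trans. Amer. Math. Soc. 322 (1990).

\bibitem[GS64]{GS64} V.~Guillemin and S.~Sternberg, \emph{An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. 70 (1964).

\bibitem[Her12]{Her12} E.~Herscovich, \emph{The Dixmier map for nilpotent super Lie algebras}, Comm. Math. Phys. 313 (2012); arXiv:1009.1124.

\bibitem[Kac77]{Kac77} V.~Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977).

\bibitem[Lau18]{Lau18} M.~Lau, \emph{Classification of Harish-Chandra modules for current algebras}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1705.03989.

\bibitem[Mat00]{Mat00} O.~Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier 50 (2000).

\bibitem[NSS12]{NSS12} E.~Neher, A.~Savage and P.~Senesi, \emph{Irreducible finite-dimensional representations of equivariant map algebras}, Trans. Amer. Math. Soc. 364 (2012); arXiv:0906.5189.

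\bibitem[Sav14]{Sav14} A.~Savage, \emph{Equivariant map superalgebras}, Math. Z. 277 (2014); arXiv:1202.4127.

\bibitem[Wil11]{Wil11} B.~Wilson, \emph{Highest-weight theory for truncated current Lie algebras}, J. Algebra 336 (2011).

\end{thebibliography}

\end{document}
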